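\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ca}{$C^*$-algebra}
\DeclareMathOperator{\linspan}{span}
\DeclareMathOperator{\intD}{int_D}
\DeclareMathOperator{\clD}{cl_D}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\theoremstyle{definition}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{rmk}[lma]{Remark}
\numberwithin{equation}{section}

\title[Semiprime ideals in C*-algebras: a short proof]{A short proof of the characterization of semiprime ideals in C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L05. Secondary 16N60, 16W10.}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gardella, Kitamura and Thiel that, for a possibly non-closed ideal in a \ca{}, being semiprime, being idempotent, and containing the roots of its positive elements are equivalent properties.

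The proof uses only continuous functional calculus and the L\"owner--Heinz inequality.
It rests on three rules for deciding that a power of a positive element lies in an ideal, each of which follows from a single division.
\end{abstract}

\maketitle

%==========================================================================
\section{Introduction}

Several important ideals in \ca{s}, such as the Pedersen ideal and the domains of unbounded traces, need not be norm-closed, and it is natural to study them with the tools of ring theory.
Throughout, an \emph{ideal} in a \ca{} $A$ is an additive subgroup that is stable under left and right multiplication by elements of $A$.
It is not assumed to be closed, self-adjoint, or a linear subspace.

For an ideal $I$ and $n\geq 1$, the ideal $I^n$ consists of the finite sums of products of $n$ elements of $I$.
One calls $I$ \emph{semiprime} if it contains every ideal $J$ with $J^2\subseteq I$.
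The purpose of this paper is to give a short proof of the following result, which is the main theorem of Gardella, Kitamura and Thiel in \cite{GKT}.

\begin{thmIntro}[See Theorem~\ref{thm:Main}]
\label{thm:A}
For every ideal $I$ in a \ca{}, the following conditions are equivalent:
\begin{enumerate}
\item $I$ is semiprime.
\item $I=I^2$.
\item Two of the ideals $I,I^2,I^3,\ldots$ coincide.
\item Each element of $I$ is a product of two elements of $I$.
\item $I$ contains the square roots (equivalently, all roots) of its positive elements.
\end{enumerate}
\end{thmIntro}

Ideals satisfying~(5) were investigated by Pedersen and Petersen \cite{PP}.
Theorem~\ref{thm:A} has been applied to Lie ideals \cite{GKTLie} and to maximal ideals in non-unital \ca{s} \cite{LM}.

The only earlier proof that we know of is the original one, which takes three sections to prepare.
It first compares positive elements through four relations, using polar decomposition in the bidual, Riesz refinement and decomposition, and operator concavity.
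It then builds a calculus of real powers for a class of ideals called Dixmier ideals, and finally approximates an arbitrary ideal by members of this class.

\medskip

We work instead with individual elements.
The hardest step is to extract roots in an idempotent ideal $I$, and it goes as follows.
If $a=\sum_j y_jz_j$ is positive, with $y_j,z_j\in I$, then $a$ is dominated by $c:=\sum_j(y_jy_j^*+z_j^*z_j)$.
Now
\[
(y_jy_j^*)^{\frac23},\,(z_j^*z_j)^{\frac23}\in I,
\quad\text{hence}\quad c^{\frac34}\in I,
\quad\text{hence}\quad a^{\frac45}\in I.
\]
Each of these three assertions has a proof of a few lines; see Proposition~\ref{prp:Rules}.
Since $\frac45<1$, iteration produces all roots of $a$.
The last of the three steps also gives roots in semiprime ideals.

The division lemma that we use (Lemma~\ref{lma:Division}) is standard; see \cite[Lemma~1.4.4 and Proposition~1.4.5]{Ped}.
The first and third steps are variants of known facts, namely Claim~1 in the proof of \cite[Lemma~4.3]{GKT}, and \cite[Lemma~2.1]{GT}.
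The middle step divides each summand by a power of the sum, a device familiar from the proof of Riesz decomposition that also appears in \cite[Lemma~2.7]{GKT}.
What we add is the observation that this device shows membership in $I$ directly, and that the three steps already suffice for the theorem.
All of them are proved below.

\medskip

The longer version of Theorem~\ref{thm:A} in \cite[Theorem~5.2]{GKT} has additional assertions about Dixmier ideals.
These too follow quickly from Proposition~\ref{prp:Rules}.
The terminology is recalled in Definition~\ref{dfn:Dixmier}.

\begin{thmIntro}[See Theorem~\ref{thm:Dixmier}]
\label{thm:B}
If one of an ideal in a \ca{}, its Dixmier interior and its Dixmier closure is semiprime, then all three are equal and form a Dixmier ideal.
In particular, every semiprime ideal is self-adjoint, hereditary, and spanned by its positive elements.
\end{thmIntro}

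Section~\ref{sec:Powers} establishes the three rules, and Section~\ref{sec:Semiprime} deduces Theorem~\ref{thm:A}.
Section~\ref{sec:Dixmier}, which is not needed for Theorem~\ref{thm:A}, contains the proof of Theorem~\ref{thm:B}.

\subsection*{Conventions}

Throughout, $A$ is a \ca{}, possibly without unit, with positive cone $A_+$.
For an ideal $I\subseteq A$ we write $I_+:=I\cap A_+$.
Functional calculus is carried out in the unitization of $A$.
Beyond the basic properties of positive elements, the only result we quote is the L\"owner--Heinz inequality \cite[Proposition~1.3.8]{Ped}:
if $0\leq b\leq a$ and $0<r\leq 1$, then $b^r\leq a^r$.

%==========================================================================
\section{Powers of positive elements in ideals}
\label{sec:Powers}

In this section, we show that the condition $a^t\in I$ passes to sums and to smaller elements, at the price of an arbitrarily small increase of the exponent; see Proposition~\ref{prp:Rules}.

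\medskip

We start with two remarks.
First, exponents can always be increased: for an ideal $I\subseteq A$, an element $a\in A_+$, and $0<t<s$, we have
\begin{equation}
\label{eq:Raise}
a^t\in I \quad\Longrightarrow\quad \lambda a^s=(\lambda a^{s-t})a^t\in I \quad\text{for all $\lambda\in\CC$}.
\end{equation}
Second, for $0<\beta<r$ the functions $\tau\mapsto(\tau+\frac1k)^{-\beta}\tau^r$ increase to $\tau\mapsto\tau^{r-\beta}$ on $[0,\infty)$, and the convergence is uniform on compact sets by Dini's theorem.
Thus
\begin{equation}
\label{eq:Dini}
\lim_{k\to\infty}(c+\tfrac1k)^{-\beta}c^r=c^{r-\beta} \quad\text{for all $c\in A_+$}.
\end{equation}

\begin{lma}
\label{lma:Division}
Let $c\in A_+$, $x\in A$ and $0<\beta<r$, and assume that $xx^*\leq c^{2r}$.
Then the limit $u:=\lim_k(c+\frac1k)^{-\beta}x$ exists in $A$, and $x=c^\beta u$.
\end{lma}
\begin{proof}
For every continuous real function $f$ on $[0,\infty)$, we have
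\[
\|f(c)x\|^2=\|f(c)xx^*f(c)\|\leq\|f(c)c^{2r}f(c)\|=\|f(c)c^r\|^2.
\]
Set $f_k(\tau):=(\tau+\frac1k)^{-\beta}$.
Taking $f=f_k-f_l$ and using \eqref{eq:Dini}, we see that $(f_k(c)x)_k$ is a Cauchy sequence in $A$.
Taking $f(\tau)=1-\tau^\beta f_k(\tau)$, we see in the same way that $\|x-c^\beta f_k(c)x\|\to0$.
\end{proof}

\begin{prp}
\label{prp:Rules}
Let $I\subseteq A$ be an ideal, and let $\frac12\leq t<s<1$.
Then:
\begin{enumerate}
\item If $x\in I$, then $(x^*x)^s\in I$ and $(xx^*)^s\in I$.
\item If $a_1,\ldots,a_n\in A_+$ and $a_j^t\in I$ for all $j$, then $(a_1+\ldots+a_n)^s\in I$.
\item If $0\leq b\leq a$ in $A$ and $a^t\in I$, then $b^s\in I$.
\end{enumerate}
\end{prp}
\begin{proof}
(1).
Let $x\in A$ be arbitrary, and set $c:=x^*x$.
Since $1-s<\frac12$, the limit $u:=\lim_k(c+\frac1k)^{s-1}x^*$ exists by Lemma~\ref{lma:Division}, and $ux=c^s$ by \eqref{eq:Dini}.
Thus $(x^*x)^s\in Ax$.
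Replacing $x$ by $x^*$ and taking adjoints gives $(xx^*)^s\in xA$.
If $x\in I$, then both $Ax$ and $xA$ are contained in $I$.

(2).
Set $c:=a_1+\ldots+a_n$.
The L\"owner--Heinz inequality gives $a_j^{2(1-t)}\leq c^{2(1-t)}$.
Since $1-s<1-t$, the limits $u_j:=\lim_k(c+\frac1k)^{s-1}a_j^{1-t}$ exist by Lemma~\ref{lma:Division}, and \eqref{eq:Dini} gives
\[
c^s=\lim_k\,(c+\tfrac1k)^{s-1}\sum_j a_j^{1-t}a_j^t=\sum_j u_ja_j^t\in I.
\]

(3).
The L\"owner--Heinz inequality gives $b^s\leq a^s$.
By Lemma~\ref{lma:Division}, with $r=\frac s2$ and $\beta=\frac t2$, there is $u\in A$ with $b^{\frac s2}=a^{\frac t2}u$.
Then $b^s=u^*a^tu\in I$.
\end{proof}

%==========================================================================
\section{Semiprime ideals}
\label{sec:Semiprime}

In this section, we prove Theorem~\ref{thm:A}, with the two forms of its last condition listed separately.

\begin{thm}
\label{thm:Main}
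For an ideal $I\subseteq A$, the following conditions are equivalent:
\begin{enumerate}
\item $I$ is semiprime.
\item $I=I^2$.
\item $I^m=I^n$ for some integers $1\leq m<n$.
\item Each element of $I$ is a product of two elements of $I$.
\item $a^t\in I$ for all $a\in I_+$ and all $t>0$.
\item $a^{\frac12}\in I$ for all $a\in I_+$.
\end{enumerate}
\end{thm}
\begin{proof}
If $I_+$ is stable under $a\mapsto a^s$ for a single $s\in(0,1)$, then it is stable under $a\mapsto a^{s^k}$ for every $k\geq1$, and~(5) follows from \eqref{eq:Raise}.
Hence~(5) and~(6) are equivalent, and to verify~(5) it is enough to check that $a^{\frac45}\in I$ for all $a\in I_+$.
The implications (4)$\Rightarrow$(2)$\Rightarrow$(3) are trivial.

\medskip

\emph{Proof that (1) implies (5).}
Let $a\in I_+$.
For a positive contraction $x\in A$, the element $b:=a^{\frac23}xa^{\frac23}$ satisfies $0\leq b\leq a^{\frac43}$, and $(a^{\frac43})^{\frac34}=a\in I$.
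Proposition~\ref{prp:Rules}(3) gives $b^{\frac45}\in I$, and so $\CC b\subseteq I$ by \eqref{eq:Raise}.
Since the positive contractions span $A$, we obtain
\[
a^{\frac23}Aa^{\frac23}\subseteq I.
\]
Therefore the ideal $J$ of finite sums of elements $ya^{\frac23}z$, with $y,z\in A$, satisfies $J^2\subseteq I$.
By~(1), we get $a^{\frac45}=a^{\frac1{15}}a^{\frac23}a^{\frac1{15}}\in J\subseteq I$.

\medskip

\emph{Proof that (2) implies (5).}
Let $a\in I_+$, and write $a=\sum_{j}y_jz_j$ as a finite sum with $y_j,z_j\in I$.
Expanding $(y_j-z_j^*)(y_j-z_j^*)^*\geq0$, we find
\[
a\leq a+a^*=\sum_j(y_jz_j+z_j^*y_j^*)\leq\sum_j(y_jy_j^*+z_j^*z_j)=:c.
\]
The three parts of Proposition~\ref{prp:Rules} show in turn that $(y_jy_j^*)^{\frac23}$ and $(z_j^*z_j)^{\frac23}$ lie in~$I$, that $c^{\frac34}\in I$, and that $a^{\frac45}\in I$.

\medskip

\emph{Proof that (3) implies (5).}
From $I^m=I^n\subseteq I^{m+1}\subseteq I^m$ we get $I^m=I^{m+1}$, and inductively $I^m=I^{2m}$.
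The ideal $I^m$ thus satisfies~(2), and hence~(5).
For $a\in I_+$ and $t>0$, it follows that $a^t=(a^m)^{\frac tm}\in I^m\subseteq I$.

\medskip

\emph{Proof that (5) implies (1) and (4).}
Let $x\in A$ satisfy $(xx^*)^2\in I$.
Then $e:=(xx^*)^{\frac18}$ lies in $I$ by~(5).
Lemma~\ref{lma:Division} provides $u\in A$ with
\[
x=(xx^*)^{\frac14}u=e(eu),
\]
so $x$ is a product of two elements of $I$.
(This factorization is also used in \cite{GKT}.)
The argument applies to every $x\in I$, which proves~(4).
It also applies to every element of an ideal $J$ with $J^2\subseteq I$, which proves~(1).
\end{proof}

\begin{rmk}
Any three exponents increasing strictly within $(\frac12,1)$ can replace $\frac23,\frac34,\frac45$.
The proof that~(2) implies~(5) therefore shows, for an arbitrary ideal $I$, that $a^s\in I$ whenever $a\in(I^2)_+$ and $s>\frac12$.
This fails for $s=\frac12$: if $I\subseteq C([-1,1])$ is generated by the identity function $f$, then $f^2\in I^2$ but $|f|\notin I$.
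\end{rmk}

%==========================================================================
\section{The Dixmier interior and closure}
\label{sec:Dixmier}

In this section, we recover the remaining assertions of \cite[Theorem~5.2]{GKT}; see Theorem~\ref{thm:Dixmier}.
The following notions come from \cite[Definitions~3.2 and~4.2]{GKT}.

\begin{dfn}
\label{dfn:Dixmier}
A set $M\subseteq A_+$ is \emph{hereditary} if $0\leq b\leq a\in M$ implies $b\in M$.
It is \emph{strongly invariant} if $xx^*\in M$ implies $x^*x\in M$, for all $x\in A$.
An ideal $I$ is a \emph{Dixmier ideal} if $I=\linspan(I_+)$ and $I_+$ is hereditary and strongly invariant.

The \emph{Dixmier interior} $\intD(I)$ of an ideal $I$ is the sum of all Dixmier ideals contained in $I$.
Its \emph{Dixmier closure} $\clD(I)$ is the intersection of all Dixmier ideals containing $I$.
\end{dfn}

We need only the following weak form of \cite[Theorem~4.4]{GKT}.
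The passage from $M$ to $N$ and $N^2$ in the proof is the usual construction of the ideals associated with a trace; compare \cite[Sections~5.1 and~5.2]{Ped}.

\begin{prp}
\label{prp:Sandwich}
For every ideal $I\subseteq A$ there is an ideal $N\subseteq A$ such that $N$ and $N^2$ are Dixmier ideals and $N^2\subseteq I\subseteq N$.
\end{prp}
\begin{proof}
Set
\[
M:=\big\{a\in A_+ : a^t\in I \text{ for some } t\in[\tfrac12,1)\big\},
\qquad
N:=\big\{x\in A : x^*x\in M\big\}.
\]
By \eqref{eq:Raise} and Proposition~\ref{prp:Rules}, we have $\linspan(M)\subseteq I\subseteq N$, and $M$ is hereditary and closed under addition.
Consequently, $M$ is also closed under multiplication by positive scalars.

\medskip

\textbf{Claim 1:} \emph{$M$ is strongly invariant.}
Let $c=xx^*\in M$, and choose $\frac12\leq t<s<1$ with $c^t\in I$.
Since $\beta:=\frac12(1+t-s)$ lies in $(0,\frac12)$, the limit $u:=\lim_k(c+\frac1k)^{-\beta}x$ exists by Lemma~\ref{lma:Division}.
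Using $x^*f(xx^*)x=f(x^*x)x^*x$ for continuous $f$, and then \eqref{eq:Dini}, we get
\[
u^*c^tu=\lim_k\,(x^*x+\tfrac1k)^{-2\beta}(x^*x)^{1+t}=(x^*x)^s.
\]
Hence $(x^*x)^s\in I$, and so $x^*x\in M$.

\medskip

\textbf{Claim 2:} \emph{$N$ is an ideal, and $N^2$ is a Dixmier ideal contained in $I$.}
The inequalities $(x+y)^*(x+y)\leq2x^*x+2y^*y$ and $(zx)^*(zx)\leq\|z\|^2x^*x$ show that $N$ is a linear subspace and a left ideal.
It is self-adjoint by Claim~1, and thus an ideal.
The identities
\[
y^*x=\frac14\sum_{k=0}^3 i^k(x+i^ky)^*(x+i^ky)
\qquad\text{and}\qquad
\lambda a=(\lambda a^{\frac12})a^{\frac12},
\]
for $x,y\in N$, $a\in M$ and $\lambda\in\CC$, give $N^2=\linspan(M)\subseteq I$.
A self-adjoint element of $\linspan(M)$ is a difference of two elements of $M$, and is therefore dominated by an element of $M$.
Thus $(N^2)_+=M$, and the claim follows.

\medskip

\textbf{Claim 3:} \emph{$N$ is a Dixmier ideal.}
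The space $N$ is spanned by its self-adjoint elements $h$, and their positive and negative parts lie in $N$ because $h_\pm^2\leq h^2$.
Hence $N=\linspan(N_+)$.
Next, let $0\leq b\leq a\in N$.
As in the proof of \cite[Lemma~2.6]{GKT}, the element $w:=a^{\frac12}b^{\frac12}$ satisfies $b^2\leq w^*w$ and $ww^*\leq a^2\in M$.
So $b^2\in M$ by Claim~1, that is, $b\in N$.
Finally, for $x\in A$ the element $y:=(xx^*)^{\frac12}x$ satisfies $yy^*=(xx^*)^2$ and $y^*y=(x^*x)^2$.
Thus $N_+$ is strongly invariant by Claim~1.
\end{proof}

\begin{thm}
\label{thm:Dixmier}
Let $I\subseteq A$ be an ideal.
If one of the ideals $I$, $\intD(I)$ and $\clD(I)$ is semiprime, then $I$ is a semiprime Dixmier ideal and $\intD(I)=I=\clD(I)$.
\end{thm}
\begin{proof}
With $N$ as in Proposition~\ref{prp:Sandwich}, we have
\[
N^2\subseteq\intD(I)\subseteq I\subseteq\clD(I)\subseteq N.
\]
If $I$ or $\intD(I)$ is semiprime, then it contains $N$, and so $I=N$.
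If $\clD(I)$ is semiprime, then Theorem~\ref{thm:Main} gives $\clD(I)=\clD(I)^2\subseteq N^2$, and so $I=N^2$.
In each case $I$ is a Dixmier ideal.
It therefore equals both $\intD(I)$ and $\clD(I)$, and in particular it is semiprime.
\end{proof}

%==========================================================================
\end{document}
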